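\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\vec C}
\newcommand{\bx}{\mathbin{\square}}
\title{Hamiltonian paths with prescribed endpoints in products of directed cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Austin, Gavlas, and Witte conjectured that a Cartesian product of three or more directed cycles has a Hamiltonian path from $u$ to $v$ whenever the distance from $u$ to $v$ is $-1$ modulo the greatest common divisor of the lengths. We show that the conjecture fails for $\C_2\bx\C_2\bx\C_n$ with $n$ odd, and we determine the missing endpoints. For every other product with sufficiently many vertices, we prove the conjecture. The threshold is absolute, so only finitely many products remain undecided. The geometric ingredient is sector filling for Hamiltonian cut spectra, which forces a spectrum to meet its reflections. Consequently, a bounded number of layers can carry one strand of a path to any position on its diagonal. Local exchanges then join the strands into a single path.
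\end{abstract}
\maketitle

\section{Introduction}
Let $X=\C_{m_1}\bx\cdots\bx\C_{m_k}$, with all $m_i\ge2$. Its vertex set is $\Z_{m_1}\times\cdots\times\Z_{m_k}$, and an arc adds one to a single coordinate. Put $g=\gcd(m_1,\ldots,m_k)$. The \emph{level} of a vertex is its coordinate sum modulo $g$. Every arc raises the level by one, and $g$ divides the order of $X$. A Hamiltonian path therefore ends one level below its start.

Call $(u,v)$ \emph{admissible} if $u\ne v$ and the level of $v-u$ is $-1$. Call $X$ \emph{fully traceable} if it has a Hamiltonian path from $u$ to $v$ for every admissible pair. For $g=1$ this is Hamilton-connectedness. Austin, Gavlas, and Witte~\cite[Conjecture~1.4]{AGW} conjectured that $X$ is fully traceable whenever $k\ge3$. We prove this for large products, with one necessary exception.

\begin{theorem}\label{thm:main}
There is an absolute constant $N$ such that every Cartesian product of at least three directed cycles with at least $N$ vertices is fully traceable, unless it is $\C_2\bx\C_2\bx\C_n$ with $n$ odd.
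\end{theorem}

The number of factors is unrestricted, and no individual cycle is required to be long. The excluded products are counterexamples to the conjecture, and their endpoints can be listed exactly.

\begin{theorem}[The exceptional family]\label{thm:square}
Let $X=\C_2\bx\C_2\bx\C_n$, with $n\ge2$. If $n$ is even, then $X$ is fully traceable. If $n$ is odd, a vertex $v=(v_1,v_2,j)\ne0$, with $0\le j<n$, is the end of no Hamiltonian path from $0$ exactly when
\[
 v_1=v_2\text{ and $j$ is odd},\qquad\text{or}\qquad v=(1,1,n-1).
\]
\end{theorem}

The constant $N$ is computable but large. We do not determine whether the finitely many smaller products include further exceptions.

\subsection*{The joining argument}
Write a product of three cycles as $Y\bx\C_n$. A Hamiltonian path may cross each copy of $Y$ several times, and we regard these crossings as strands. Both the positions of the strands and the order in which they are connected must be controlled.

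The possible displacements of one strand in one layer form a Hamiltonian cut spectrum. This set has gaps, but sector filling shows that its sumset contains a long progression of difference two. Hence a number of layers independent of $Y$ suffices to reposition a strand. Three-arc exchanges then correct the connections. Finally, a cycle of suitable length in a product of two factors replaces both of them, which reduces the general case to $k=3$.

\subsection*{Relation to earlier work}
The conjecture is a directed counterpart of the theorem of Chen and Quimpo~\cite{CQ}. Rankin~\cite{Rankin} and Trotter and Erd\H os~\cite{TE} characterized the Hamiltonian products of two directed cycles. Curran and Witte~\cite{CW} described the endpoints of Hamiltonian paths for two factors. They also proved that every product of at least three directed cycles is Hamiltonian, which settles the pairs $(u,v)$ with an arc from $v$ to $u$. Austin, Gavlas, and Witte proved their conjecture for equal lengths, and I know of no later extension. Recent work on these products concerns arc-disjoint paths and decompositions~\cite{DMM,Park1,Park3}.

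The zones used below come from the arc forcing of Rankin and Housman~\cite{Housman}. Adding endpoint displacements over successive layers goes back to~\cite{CW}, and a sumset covering theorem for endpoints is also used in~\cite{COQXY}. Sector filling for cut spectra is due to Park~\cite{Park1,Park2}. Lemma~\ref{lem:sums} adapts his comparison of alternating runs~\cite[Section~4]{Park2} to a spectrum and its reflections. The three-arc exchange appears in Locke and Witte~\cite{LW}. The new steps are the simultaneous control of several strands and the reduction in the number of factors.

Section~\ref{sec:layers} describes covers of one layer, and Section~\ref{sec:spectra} studies sums of cuts. Strands are transported and joined in Section~\ref{sec:joining}. Section~\ref{sec:three} treats three factors, including Theorem~\ref{thm:square}, and Section~\ref{sec:more} completes the proof of Theorem~\ref{thm:main}.

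\section{Layers, zones, and routes}\label{sec:layers}
Fix $Y=\C_l\bx\C_m$ with $2\le l\le m$, and put
\[
 a=(1,0),\quad b=(0,1),\quad \eta=b-a,\quad d=\gcd(l,m),\quad q=lm/d.
\]
We call $\C_2\bx\C_2$ the \emph{square}. For any other $Y$ we have $q\ge m\ge3$. \emph{Row} $y$ consists of the vertices with second coordinate $y$. \emph{Diagonal} $i\in\Z_d$ consists of those with coordinate sum $i$ modulo $d$. The diagonals are the cosets of $\langle\eta\rangle$. Each has $q$ vertices, with $l/d$ in every row.

\subsection{Zones}
For $0\le\delta<q$, the \emph{zone} $[p,\delta]$ is the sequence $p,p+\eta,\ldots,p+\delta\eta$. A \emph{loop} is an entire diagonal, ordered cyclically by $\eta$. Given disjoint zones and loops, call their vertices \emph{marked}, and define a spanning subdigraph as follows. The first vertex of a zone receives no arc, every other marked vertex is entered by $b$, and every unmarked vertex is entered by $a$. The result is a disjoint union of paths and cycles. A vertex $y$ ends a path exactly when $y+a$ ends a zone.

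A path arriving at a marked vertex runs along its row until just before the next marked vertex $z$. It then moves to $z+\eta$, or stops if $z$ ends a zone. Thus it stays with its zone or loop in a row with one mark, and changes to the other mark in a row with two. We call this the \emph{switching rule}. For example, $[p,m-1]$ alone gives the Hamiltonian path with word $(a^{l-1}b)^{m-1}a^{l-1}$, called the \emph{spiral} from $p$.

Define $e$ and $P(p,\delta)$ in two cases.
\begin{itemize}
\item If $l\nmid m$, put $e=m-1$, and let $P(p,\delta)$ be given by $[p,\delta]$ alone.
\item If $l\mid m$, put $e=0$, and let $P(p,\delta)$ be given by $[p,\delta]$ and the loop through $p+a$.
\end{itemize}

\begin{lemma}\label{lem:zones}
Let $0\le i\le m-1$, and let $\epsilon\in\{1,\ldots,l\}$ satisfy $\epsilon\equiv-m\pmod l$.
\begin{enumerate}
\item[(a)] If $i$ is even, then $P(p,e+i)$ is a Hamiltonian path.
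\item[(b)] If $i=2t+1$, it consists of one cycle $\Omega$ and a path $Q$ from $p$ with $\epsilon+tl$ vertices. For $t=0$, the path $Q$ lies in the row of $p$ when $l\nmid m$, and meets each diagonal once when $l\mid m$.
\item[(c)] If $i$ is odd and $i\le m-2$, every vertex of $Q$ has an in-neighbor on $\Omega$, and its last vertex has an out-neighbor on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $p=0$. The marks form a long track meeting every row and a short track meeting only the first few rows.

If $l\nmid m$, the long track is the first $m$ vertices of the zone. It contains the start and continues into the short track, which has $i$ vertices. If $l\mid m$, the long track is the loop. The short track is then the zone, which contains the start and has $i+1$ vertices.

A path changes track in each doubly marked row. For even $i$, the path from $0$ leaves these rows on the long track and passes through the other rows. It then traverses the remaining parts of the doubly marked rows and stops. For odd $i$, it stops in the last doubly marked row, and the remaining vertices form one cycle.

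The tracks cut every doubly marked row into segments of the same two lengths, and $Q$ uses these alternately. If $l\nmid m$, its first segment has $\epsilon$ vertices, since $m\eta=-ma$. If $l\mid m$, it uses $2t+2$ segments. This proves (a) and (b).

For (c), let $y\in Q$. If $y$ begins a segment, then $y-a$ lies in the other segment of its row. Otherwise $y-b$ lies in the singly marked row $m-1$, or in the segment of the previous row beginning on the same track. In each case the neighbor is on $\Omega$. Adding $a$ to the last vertex of $Q$ also leads to the other segment of its row.
\end{proof}

\subsection{Routes}
A \emph{configuration} is a nonempty subset of $Y$. Its \emph{type} is the multiset of diagonals of its points. A \emph{cover} is a partition of $Y$ into directed paths. Its \emph{entries} are the first vertices of the paths, and its \emph{exits} are the vertices $y+a$ with $y$ a last vertex. Deleting arcs from a Hamiltonian path gives a cover whose entries and exits have the same type. In particular, every configuration is the entry set of such a cover.

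A \emph{route} of length $R$ is a sequence of $R$ covers in which the exits of each are the entries of the next. Following the paths gives a bijection from its first entry set to its last exit set.

To place a route in consecutive layers of $Y\bx\C_n$, translate the cover in layer $h$ by $-ha$, for $0\le h<n$. Equal exits and entries of successive layers are then joined by arcs of $Y\bx\C_n$. We call the resulting paths \emph{strands}. An exit $z$ of layer $n-1$ is joined to the entry $z-na$ of layer $0$.

\section{Cut spectra and their sums}\label{sec:spectra}
For $D\in\Z_q$ and $1\le s\le q$, consider the partial map on $\Z_q$ that is undefined at $0$, adds $D$ to $1,\ldots,s-1$, and adds $D+1$ to $s,\ldots,q-1$. The \emph{cut spectrum} $Z_q(D)$ is the set of $s$ for which this map is a Hamiltonian path. We use the following consequence of the lattice description of Curran and Witte.

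\begin{proposition}[{\cite[Lemma~3.1, Proposition~3.2, Lemma~3.3]{Park2}}]\label{prop:sector}
Let $q\ge3$ and $D\notin\{0,-1\}$. The elements of $Z_q(D)$ have the same parity. The least is $\gcd(q,D+1)$ and the greatest is $q+1-\gcd(q,D)$.

Form the sequence of weights consisting of $\gcd(q,D+1)-1$, then the half-lengths of the successive gaps of $Z_q(D)$, and finally $\gcd(q,D)-1$. The weights strictly between two positive weights $h,h'$ have sum at least $(h-1)(h'-1)/2$.
\end{proposition}

The last assertion is sector filling. Throughout this section and the next, $Y$ is not the square. Let $E$ be the set of $\delta$ for which $P(0,\delta)$ is a Hamiltonian path.

\begin{lemma}[Sums of cuts]\label{lem:sums}
There is an integer $e'\ge e+q/3$, with $e'\equiv e\pmod2$, such that $E+E$ contains every even integer in $[2e,e+e']$.
\end{lemma}
\begin{proof}
If $l\mid m$ or $m=3$, take $e'=e+2\lfloor(m-1)/2\rfloor$ and apply Lemma~\ref{lem:zones}(a). Assume now that $l\nmid m$ and $m\ge4$.

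Define $D$ by $D\eta=da$. Index the diagonal of $-a$ by writing its vertices as $-a+(\delta+z)\eta$. The return map of $P(0,\delta)$ to this diagonal is the partial map above with $s=q-\delta$. Hence $E=q-Z_q(D)$.

Since $da$ has order $q/m>1$, we have $\gcd(q,D)=m$ and $D\notin\{0,-1\}$. The divisor $\gcd(q,D+1)$ is coprime to $m$, so it is at most $q/m$. Therefore $\min E=m-1=e$, and $e'=\max E$ satisfies
\[
 e'-e\ge(q/m-1)(m-1)\ge q/3.
\]
The boundary weight at the lower end of $E$ is $m-1\ge3$.

Suppose that an even $\sigma\in[2e,e+e']$ is not in $E+E$. Then $E$ and $T=\sigma-E$ are disjoint, have the same parity, and satisfy
\[
 \min T<\min E<\max T<\max E.
\]
Split their ordered union into maximal runs $U_0,\ldots,U_{\nu+1}$ from a single set; here $\nu\ge2$. For $1\le i\le\nu$, the run $U_i$ lies in a gap of the other set, of half-length $\gamma_i\ge2$. Put $\gamma_0=\gamma_{\nu+1}=m-1$. Since $U_1$ is the first run of $E$ and $U_\nu$ is the last run of $T$, each $U_i$ is flanked in its own set by the weights $\gamma_{i-1}$ and $\gamma_{i+1}$. Sector filling gives
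\[
 (\gamma_{i-1}-1)(\gamma_{i+1}-1)\le\max U_i-\min U_i\le2\gamma_i-4
 \qquad(1\le i\le\nu).
\]
It follows first that every $\gamma_i\ge3$. Now choose $i\in\{1,\ldots,\nu\}$ with $\gamma_i$ least. One neighboring weight is at least $\gamma_i$ and the other is at least $3$. The left side is then at least $2\gamma_i-2$, a contradiction.
\end{proof}

Regard the points of a configuration as beads. A \emph{jump} of length $\delta$ by the bead at $p$ is obtained from $P(p,\delta)$ by deleting the arcs entering the other beads. It is \emph{legal} if every cycle of $P(p,\delta)$ contains a bead, so that the result is a cover.

The exits of a jump are the new positions of the beads under the following motion. The chosen bead advances $\delta$ places along its diagonal, changing places with each bead it meets. Any bead on the loop moves back one place, and all other beads stay fixed. The paths of the cover permute the beads, with one cycle for each component of $P(p,\delta)$.

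\begin{lemma}[Blocks of jumps]\label{lem:block}
There is an interval $J$ of at least $14q$ integers with the following property. In any configuration of $W\ge2$ beads, any bead can make $87$ consecutive legal jumps with any prescribed total length $\Delta\in J$. The resulting permutation of the beads has sign $(-1)^\Delta$ times a sign depending only on $Y$ and $W$.
\end{lemma}
\begin{proof}
Jumps with lengths in $E$ are always legal. For the first three jumps we use either $e,e,e+2$, or $e,e+1,e+2$ in a suitable order.

The jump $e+1$ is legal unless all other beads lie on the path $Q$ of Lemma~\ref{lem:zones}(b). Suppose they do. If $l\nmid m$, the jump $e$ fixes them and moves the chosen bead to another row. If $l\mid m$, none of them is on the diagonal of the chosen bead. If one lies on the loop, the jump $e$ moves it off $Q$. Otherwise the jump $e+2$ fixes them all and translates $Q$ by $2\eta\ne0$. In every case the jump $e+1$ becomes legal.

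The other $84$ jumps form $42$ pairs. By Lemma~\ref{lem:sums}, their total can be any even integer in a range of length $42(e'-e)\ge14q$. The two choices for the first three jumps supply both parities. The sign assertion holds because $P(p,e+1)$ has two components and all other jumps used have one.
\end{proof}

\section{Transporting and joining strands}\label{sec:joining}
\subsection{Positions and sign}
\begin{lemma}[Transport]\label{lem:transport}
Let $A,B$ be configurations of the same type, with $W\ge2$ points and at most $2q/3$ on each diagonal. For every $R\ge87W$ there is a route of length $R$ from $A$ to $B$.

If some diagonal contains exactly $u\ge1$ points of $A$, where $u\equiv q\pmod2$, there are two such routes whose bijections differ by an odd permutation.
\end{lemma}
\begin{proof}
Begin with $R-87W$ covers preserving the type. Then treat the occupied diagonals in turn, giving each bead one block from Lemma~\ref{lem:block}. A block moves the other diagonals only by translations known in advance. It therefore suffices to carry the $u$ beads of one diagonal to an arbitrary set of $u$ places on it. Put $q'=q-u\ge q/3$.

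Identify the diagonal with $\Z_q$. Lift the initial and target sets to increasing sequences $(a_i)_{i\in\Z}$ and $(b_i)_{i\in\Z}$, with $a_{i+u}=a_i+q$ and $b_{i+u}=b_i+q$. The numbers $\gamma_i=a_i-i$ are nondecreasing and satisfy $\gamma_{i+u}=\gamma_i+q'$. Such a sequence is determined by its multiset of values and by $\gamma_1+\cdots+\gamma_u$, since shifting the indices changes this sum by $q'$.

A unit advance of a bead is of one of two kinds. A \emph{free step} enters a vacant place and increases that bead's value of $\gamma$ by one. An \emph{exchange} swaps two beads with equal values of $\gamma$ and changes no value. Among any $q-1$ successive advances of one bead, exactly $q'$ are free steps. The interval $J$ contains thirteen consecutive multiples of $q-1$. Hence there is an integer $L$, independent of the positions, such that a block can contain any number of free steps in $[L,L+4q]$.

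For an integer $t$, put $\nu_i(t)=b_{i+t}-a_i$ for $1\le i\le u$. These numbers differ from $\nu_1(t)$ by less than $q$, and $\nu_1(t)$ increases by at most $q$ when $t$ increases by one. For two consecutive values of $t$, they therefore all lie in $[L,L+4q]$.

For either value, give the bead initially at $a_i$ a block with $\nu_i(t)$ free steps, and let $\Delta_i$ be its total length. The final sequence has the same multiset and the same sum as $(b_{i+t}-i)_i$. It is therefore this sequence, and the target is reached.

Three permutations determine the sign of the route. The paths permute the beads with sign $(-1)^{\sum\Delta_i}$, up to a constant. The exchanges permute their indices modulo $u$ with sign $(-1)^{\sum(\Delta_i-\nu_i(t))}$. The shift from $i$ to $i+t$ contributes $(-1)^{(u-1)t}$. Increasing $t$ by one adds $q$ to $\sum\nu_i(t)$, so it multiplies the total sign by $(-1)^{q+u-1}$. This is $-1$ when $u\equiv q\pmod2$.
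\end{proof}

\subsection{Connections}
\begin{definition}
A type with $W$ members is \emph{good} in the following cases.
\begin{enumerate}
\item[(1)] For $d=1$: $W=2$ if $q$ is even, and $W=3$ if $q$ is odd.
\item[(2)] For $d\ge2$: at least two diagonals occur, and none more than twice. If $q$ is even, some diagonal occurs twice. If $q$ is odd, some diagonal occurs exactly once and at most one occurs twice.
\end{enumerate}
\end{definition}
Both assertions of Lemma~\ref{lem:transport} apply to every good type.

\begin{proposition}[Joining]\label{prop:join}
There is a nondecreasing function $f$, independent of $Y$, with the following property. Let $A,B$ have the same good type with $W$ points, and let $\phi:B\to A$ be a bijection. Suppose that either
\begin{enumerate}
\item[(i)] $R\ge f(W)$; or
\item[(ii)] $R\ge175W$, $l\ge3d$, and $m\ge3W$.
\end{enumerate}
Then some route of length $R$ from $A$ to $B$ induces a bijection $\pi$ for which $\phi\pi$ is a single cycle.
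\end{proposition}
\begin{proof}
\emph{Case (i).} We show that every bijection $A\to B$ can be induced. For $W=2$ this is Lemma~\ref{lem:transport}, so let $W\ge3$.

Choose a configuration $M$ of the given type in rows $0$ and $2$. If $d=1$, put two points in row $0$ and one in row $2$. If $d\ge2$, put one point from each occupied diagonal in row $0$ and the repeated points in row $2$; if there are no repetitions, move one point to row $2$. Row $0$ has at least two points, and row $2$ has exactly one if $m=3$. Thus any row with at least two points of $M$ is followed by a row with none.

Let $p\in M$ lie in a row with at least two points. Let $\beta$ be its cyclic predecessor among them, and put $z=p+\eta\notin M$. We construct covers of two successive layers, joined at the points of $M$.

In the upper layer, cut the spiral from $p$ before the other points of $M$. The arc $p-a\to z$ then lies on the path starting at $\beta$. In the lower layer, take the spiral ending at $p$ or at $\beta$, and cut it after the points of $M$. For at least one of these two spirals, $z$ is not the last vertex in its row. With that choice, the arc $z\to z+a$ lies on a path ending at a point $\alpha\in M$ in the other occupied row.

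Write $0$ and $1$ for the two layers. The arcs
\[
 (p,0)\to(p,1),\qquad (z,0)\to(z+a,0),\qquad (p-a,1)\to(z,1)
\]
lie on the three distinct strands through $p,\alpha,\beta$. Replace them by
\[
 (p,0)\to(p+b,0),\qquad (z,0)\to(z,1),\qquad (p-a,1)\to(p,1).
\]
This gives another route of length two with the same entries and exits. Its bijection is changed by inserting the three-cycle $\tau=(p\ \alpha\ \beta)$ at $M$. As $p$ varies, the supports of these three-cycles form a connected hypergraph on $M$. They therefore generate the alternating group.

Call a permutation of $M$ \emph{optional} if it and the identity are induced by two routes from $M$ to $M$ of the same length, bounded in terms of $W$. If such a closed route induces $\sigma$, then repeating it at most $W!$ times induces $\sigma^{-1}$.

By Lemma~\ref{lem:transport}, the lower cover above ends a closed route at $M$, and the upper cover begins one. Let these induce $\sigma_1$ and $\sigma_2$. Their concatenation induces $\sigma_2\sigma_1$, or $\sigma_2\tau\sigma_1$ after the replacement. Adding routes for $\sigma_1^{-1}$ before and $\sigma_2^{-1}$ after shows that $\tau$ is optional. In the same way, the second assertion of Lemma~\ref{lem:transport} makes some odd permutation optional.

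These permutations generate the symmetric group. If their list is repeated $W!$ times, every permutation is the product of a sublist. Hence all permutations of $M$ are induced by closed routes of one common length, bounded in terms of $W$. Transport from $A$ to $M$ and from $M$ to $B$ completes this case.

\emph{Case (ii).} Choose points $p_0,\ldots,p_{W-1}$ of the given type, with $p_0$ in row $0$ and $p_i$ in row $3i-2$ for $i\ge1$. If $p_i$ is on the diagonal of $p_0$, take $p_i=p_0+(2m+3i-2)\eta$.

For $S\subseteq\{1,\ldots,W-1\}$, put $\delta_i=0$ if $i\in S$ and $\delta_i=1$ otherwise. Use two layers with the respective zones
\[
 [p_0,m-1],\ [p_i,\delta_i]\qquad\text{and}\qquad
 [p_0+(m-1)\eta,m-1],\ [p_i+\delta_i\eta,2-\delta_i].
\]
The zones in each layer are disjoint, since $q\ge3m$ and $m\ge3W$. Every row is marked and no arc passes from the last row of the long zone to its first, so there are no cycles. The final exits do not depend on $S$.

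In both layers the $i$th short zone has odd size exactly when $i\in S$. By the switching rule, each layer induces the cycle $\kappa_S$ passing through $0$ and the members of $S$ in increasing order.

Transport $A$ to the entries of these layers, and transport their exits to $B$, with total length $R$. Choose the sign so that, for $S=\varnothing$, the permutation $\phi\pi$ has an odd number of cycles. Now let $S$ contain one index from each cycle not containing $0$. Since $|S|$ is even, $\kappa_S^2$ is a cycle through exactly one point of each of the old cycles. Inserting it joins them all.
\end{proof}

\section{Products of three cycles}\label{sec:three}
\subsection{The square}
\begin{proof}[Proof of Theorem~\ref{thm:square}]
Identify the square with the bidirected cycle on $\Z_4$, where $2$ corresponds to $(1,1)$. In this proof we use actual positions, without translating the layers. The covers by at most three paths obey these rules.
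\begin{itemize}
\item A single path moves by either $1$ or $-1$.
\item Two paths with opposite starts each move by $\pm1$ and have opposite ends.
\item Two paths with adjacent starts can end on any of the other three edges, and the difference of the ordered pair changes sign. After two or more layers the pair can occupy any edge.
\item Of three paths, one moves to the vacant vertex. Their cyclic order is preserved.
\end{itemize}

Let the target be $(y,j)\ne(0,0)$, and put $r=j+1$ and $s=n-r$. A Hamiltonian path uses $j+wn$ arcs between layers, for some $0\le w\le3$. It has $w+1$ strands in the first $r$ layers and $w$ in the others. Since the square is bipartite, $y+j+wn$ is odd.

We first construct paths. If $s=0$ and $y\equiv n\pmod2$, a single strand suffices.

Suppose that $y+j+n$ is odd, and take $w=1$. The first $r$ layers can carry $(0,1)$ to $(y-(-1)^r,y)$; for $r=1$ this uses $y\ne0$. Since $s\equiv y\pmod2$, the other layers can carry $y-(-1)^r$ to $1$ whenever $s\ge1$. For $s=0$ the path is already complete if $n$ is odd and $y=0$, while even $n$ was treated above. This settles even $n$. For odd $n$ it settles all targets with $y+j$ even except $(2,n-1)$.

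Next let $n$ and $y$ be odd and $j$ even, with $s\ge2$. By reflection assume $y=3$. Start three strands at $(0,1,2)$ and move the last back and forth between $2$ and $3$. It ends at $3$, since $r$ is odd. Since $s$ is even, the other layers can carry $(0,1)$ to $(1,2)$.

It remains to exclude the stated targets for odd $n$. For $(2,n-1)$, parity gives $w=1$ or $3$. The value $3$ would use only arcs between layers, which is impossible. For $w=1$, the layers must carry some pair $(0,z)$ to $(z,2)$. If $z=\pm1$, this requires $2-z=-z$. If $z=2$, the first strand would move an even distance in an odd number of steps. Both are impossible.

Finally let $y$ be even and $j$ odd. Then $w=2$ and $s$ is odd. In the order visited, let the three strands start at $0,z_1,z_2$ and end at $y_0,y_1,y$. By reflection assume that this cyclic order is increasing. The last $s$ layers carry $(y_0,y_1)$ to $(z_1,z_2)$.

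If $y_0,y_1$ are adjacent, then $y_1-y_0=1$. Hence $z_2-z_1=-1$, contrary to the cyclic order. If they are opposite, so are $z_1,z_2$. Then $y_0$ is adjacent to $y$ and $z_1$ is adjacent to $0$, so both are odd. They cannot be joined by an odd number of steps $\pm1$.
\end{proof}

\subsection{All other layers}
\begin{proposition}\label{prop:three}
Let $X=Y\bx\C_n$, where $Y$ is not the square, and put $x=d/\gcd(d,n)$. Then $X$ is fully traceable if either $n\ge2f(2x+1)$, or $n\ge1050x$, $l\ge3d$, and $m\ge9x$.
\end{proposition}
\begin{proof}
Let $(0,v)$ be admissible, with $v=(y,j)$ and $0\le j<n$. Put $r=j+1$ and $\bar v=y+ra$. A strand ends at $v$ when it has exit $\bar v$ in layer $j$. By admissibility, $\bar v$ lies on diagonal $-wn$ for all $w$ in one residue class modulo $x$.

Let $T_w$ be the type $\{0,-n,\ldots,-(w-1)n\}$, with one additional member $1$ when $x=1<d$. As multisets,
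\begin{equation}\label{eq:types}
 T_{w+1}=T_w\cup\{-wn\}=\{0\}\cup(T_w-n).
\end{equation}
We use a route of type $T_{w+1}$ in layers $0,\ldots,j$ and one of type $T_w$ in the other layers.

Put $w'=w+1$ if $r\ge n/2$, and $w'=w$ otherwise. Choose $w$ in its residue class as follows.
\begin{itemize}
\item If $d=1$, take $w'=2$ for even $q$ and $w'=3$ for odd $q$.
\item If $x=1<d$, take $w'=2$.
\item If $x\ge2$, take $x<w'\le2x$ for even $q$ and $2\le w'\le x+1$ for odd $q$.
\end{itemize}
Then $T_{w'}$ is good and has at most $2x+1$ members. Proposition~\ref{prop:join} applies to the longer route, which has at least $n/2$ layers.

It suffices to construct the shorter route so that, after adding a formal arc $v\to0$, it gives a bijection from the required exits of the longer route to its required entries. Proposition~\ref{prop:join} then produces one spanning cycle, and we delete the formal arc.

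\emph{Case 1: $r\ge n/2$.} Take any route of type $T_w$ and length $n-r$, from $A'$ to $B'$. Translate it by a multiple of $\eta$ so that $\bar v\notin A'$ and $na\notin B'$. By~\eqref{eq:types}, each condition excludes at most one of the $q\ge3$ translations when $d\ge2$. It excludes at most two of the $q\ge6$ translations when $d=1$. The longer route can now run from $\{0\}\cup(B'-na)$ to $A'\cup\{\bar v\}$.

\emph{Case 2: $r<n/2$.} Here $w\ge2$. We need a route of length $r$ and type $T_{w+1}$, having $0$ as an entry and $\bar v$ as an exit on different strands. The formal arc then concatenates these two strands and gives the required bijection.

Put $\Delta=0$ if $r=1$. Otherwise choose $\Delta\in\{(r-1)e,(r-1)e+2\}$. In either case we can ensure that
\[
 t=\bar v-a-\Delta\eta\ne0,
\]
using $v\ne0$ in the first case and $2\eta\ne0$ in the second. We will construct two covers of layer $0$ with entry $0$ and the same exit set, containing $t+a$, in which the paths from $0$ have different exits. In the remaining $r-1$ layers, let the bead at $t+a$ make jumps of lengths in $E$ with total $\Delta$. It reaches $\bar v$. At least one of the two covers then gives the desired route.

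Put $\ell=1$ if $x=1$. Otherwise take $1\le\ell<d$ with $\ell\equiv-n\pmod d$. Then $\ell<l\le m$, and $0,-wn,\ell$ occur as three separate members of $T_{w+1}$. The sets $\{0,a,\ldots,\ell a\}$ and $\{0,b,\ldots,\ell b\}$ meet only in $0$. The construction below is symmetric in $a$ and $b$, so assume that $t$ is outside the first set.

Put $z=\ell a$. Cut the spiral from $0$ before $z+\eta$, and after $t$ unless $t$ is its last vertex. Add further cuts to obtain type $T_{w+1}$, without making any of $a,\ldots,\ell a$ an entry. There is room for them. If $d=1$, we need at most four entries among $q\ge6$ vertices. If $d\ge2$, diagonal $0$ needs at most three entries and has no forbidden vertex, while every other diagonal needs at most two and has at most one forbidden vertex.

This is the first cover. Its path from $0$ contains the arc $z-a\to z$, and $z+\eta$ begins a different path. Replacing that arc by $z-a\to z+\eta$ gives the second cover. It has the same exits and the same type, and its path from $0$ has a different exit.
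\end{proof}

\begin{proposition}\label{prop:long}
There is a constant $N_0$ such that a product of three directed cycles, one of length at least $N_0$, is fully traceable unless it is $\C_2\bx\C_2\bx\C_n$ with $n$ odd.
\end{proposition}
\begin{proof}
Put $N_1=2f(2101)$ and $N_0=2f(2N_1+1)$, and let $m_3\ge N_0$ be the greatest length. For $\{h,i,j\}=\{1,2,3\}$ put $x_h=\gcd(m_i,m_j)/g$. These integers are pairwise coprime, so $gx_ix_j$ divides $m_h$.

If $x_3\le N_1$, apply Proposition~\ref{prop:three} with $n=m_3$, or Theorem~\ref{thm:square} if the other factors form the square.

Now suppose that $x_3>N_1$, so $m_1,m_2>N_1$. If $x_i\le1050$ for some $i\in\{1,2\}$, apply Proposition~\ref{prop:three} with $n=m_i$. Otherwise all three lengths exceed $1050gx_3$, and the second alternative of that proposition applies with $n=m_3$.
\end{proof}

\section{Reducing the number of factors}\label{sec:more}
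Iterating the spiral shows that a product of directed cycles has a Hamiltonian path with any prescribed first vertex, and also one with any prescribed last vertex. We need a version with two paths.

\begin{lemma}\label{lem:fiber}
For every product $F$ of at least two directed cycles, there is $\xi\ne0$ with the following properties.
\begin{enumerate}
\item[(a)] From each vertex there are two Hamiltonian paths whose last vertices differ by $\xi$.
\item[(b)] For all $u,y\in F$, there is a partition of $F$ into a path starting at $u$ or $u+\xi$ and a path ending at $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $F=Y\bx F'$, where $F'$ may be a single vertex. Put $\xi=\eta$ if $Y$ is the square, and $\xi=2\eta$ otherwise.

For (a), traverse the copies of $Y$ along a Hamiltonian path of $F'$. In the last copy use $P(\cdot,e)$ and $P(\cdot,e+2)$, or the two Hamiltonian paths of the square.

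For (b), Lemma~\ref{lem:zones}(b) with $t=0$ gives paths $Q$ and $Q+\xi$ starting at $u$ and $u+\xi$. They are disjoint, and the complement of each in its copy of $Y$ is a cycle. Construct the path to $y$ backward, visiting the copies of $Y$ along a Hamiltonian path of $F'$. Use spirals in all copies except the one containing $u$. There the required last vertex avoids one of $Q$ and $Q+\xi$. Take that as the first path, and let the second path traverse the complementary cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show, by induction on $k\ge3$, that a nonexceptional product is fully traceable if its greatest length $n$ is at least a sufficiently large absolute constant $N_2\ge N_0$. The case $k=3$ is Proposition~\ref{prop:long}. Let $k\ge4$, and let $(0,v)$ be admissible.

If $g=1$ and two factors have length two, replace their product by a Hamiltonian cycle $\C_4$. The resulting spanning product has greatest common divisor one and is not exceptional, so induction applies. Assume henceforth that this case does not occur.

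Write $X=F\bx Z$, with $Z=\C_p\bx\C_n$ chosen so that $v=(y,\zeta)$ has $\zeta\ne0$. Let $d'\le n$ be the greatest common divisor of the lengths in $F$. For $0\le t\le(n-3)/2$, Lemma~\ref{lem:zones} partitions $Z$ into a path $Q$ from $0$ and a cycle $\Omega$, with
\[
 |\Omega|=pn-\epsilon-tp\ge n,\qquad \epsilon\equiv-n\pmod p.
\]

Put $h=\gcd(p,n)$. The numbers $|\Omega|/h$ form an arithmetic progression whose terms are coprime to its difference. By inclusion and exclusion, the number of its terms coprime to $d'$ is at least
\[
 \frac{n-2}{2}\cdot\frac{\varphi(d')}{d'}-2^{\omega(d')}.
\]
Here $\varphi$ is Euler's function and $\omega$ counts prime divisors. Both $d'/\varphi(d')$ and $2^{\omega(d')}$ are $O(n^{1/3})$, so there are at least two such terms when $N_2$ is large. Different values of $t$ give different last vertices of $Q$. We can therefore choose $t$ so that $\gcd(|\Omega|,d')=g$ and $\zeta$ is not the last vertex of $Q$.

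The product $X'=F\bx\Omega$ has $k-1$ factors and greatest common divisor $g$. It is not exceptional, so it is fully traceable by induction.

Start at $0$ and traverse the fibers $F\times\{z\}$, for $z\in Q$, in order by Hamiltonian paths. If $\zeta\in\Omega$, put $v'=v$. If $\zeta\in Q$, make one modification. The preceding fiber offers two entries to $F\times\{\zeta\}$ differing by $\xi$. Use Lemma~\ref{lem:fiber}(b) to pass through this fiber while reserving a path ending at $v$. By Lemma~\ref{lem:zones}(c), the first vertex of the reserved path has an in-neighbor $v'\in X'$.

After the last fiber of $Q$, use Lemma~\ref{lem:zones}(c) again to enter $X'$ at a vertex $u'$. Lemma~\ref{lem:fiber}(a), applied in that last fiber, lets us ensure that $u'\ne v'$.

The initial and reserved paths together have $|F||Q|$ vertices, a multiple of $g$. The levels of $X'$ agree with those of $X$ up to a constant, because both increase by one along every arc. Hence $(u',v')$ is admissible in $X'$. A Hamiltonian path of $X'$ from $u'$ to $v'$ completes the required path, and the induction is finished.

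Finally, suppose that all lengths are less than $N_2$. Choose at least three and at most $3+\log_2N_2$ factors whose lengths have greatest common divisor $g$. If $X$ is sufficiently large, at least three factors remain and their product has at least $N_2$ vertices. By~\cite[Theorem~9.1]{CW}, this product has a Hamiltonian cycle. Replacing it by that cycle gives a spanning product with at least four factors, the same admissible pairs, and a length at least $N_2$. The preceding argument applies.
\end{proof}

\section{Examples and further directions}
The smallest exception in Theorem~\ref{thm:square} has twelve vertices. In $\C_2\bx\C_2\bx\C_3$, the unreachable endpoints are $(0,0,1)$, $(1,1,1)$, and $(1,1,2)$. In general, exactly $n$ of the $4n-1$ admissible endpoints are missing, so the failure has positive density. The obstruction is that strands on a cycle cannot change their cyclic order. This resembles the exceptional role of cycles in Wilson's theorem on graph puzzles~\cite{Wilson}.

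Theorem~\ref{thm:main} also applies to products of arbitrary Hamiltonian digraphs, by passing to a Hamiltonian cycle in each factor. Thus a sufficiently large product of at least three nontrivial Hamiltonian digraphs, whose orders have greatest common divisor one, is Hamilton-connected unless the orders are $2,2,n$.

The size of $N$ comes mainly from case (i) of Proposition~\ref{prop:join}, where permutations are inverted by repetition. A linear bound for $f$ would reduce it substantially. It remains open whether the products in Theorem~\ref{thm:square} are the only counterexamples of any order.

\end{document}
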